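\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\poly}{\operatorname{poly}}

\title{Optimal Proximity Bounds for Constrained Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the elements of a matroid be labeled by an abelian group, and let $F$ be a finite set of forbidden label sums. The Proximity Conjecture of H\"orsch, Imolay, Mizutani, Oki and Schwarcz (2024) states that if some basis avoids $F$, then every basis is within $|F|$ exchanges of one that does. We prove the conjecture for all matroids and all abelian groups, in a stronger form that also minimizes a linear cost. For labels in $\{0,\dots,\Delta\}\subset\Z$, we find a cheapest basis with a prescribed sum in $2^{O(\Delta)}\poly(n)$ time, which is optimal in the oracle model. The previous bound, due to Eisenbrand, Rohwedder and W\k{e}grzycki (2024), was $\Delta^{O(\Delta)}\poly(n)$ for feasibility. The proofs combine a greedy lemma for matroids with Scherk's sumset inequality and a signed variant of it.
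\end{abstract}

\section{Introduction}

\subsection{Background}

We are given a matroid $M$ on a set $E$ of $n$ elements. Each element $e$ has a \emph{cost} $c(e)$ and a \emph{label} $g(e)$ in an abelian group $\Gamma$, and the cost and label of a set are the sums over its elements. We want a cheapest basis subject to one of two constraints.
\begin{itemize}
\item \emph{Forbidden labels.} The label must lie outside a given finite set $F\subseteq\Gamma$. Such a basis is called \emph{$F$-avoiding}. Congruence constraints are a special case.
\item \emph{Exact weight.} The labels are integers in $\{0,\dots,\Delta\}$, called \emph{weights} and written $w(e)$, and their sum must equal a given number $W$. This covers 0-1 knapsack and budgeted spanning trees with small weights.
\end{itemize}

Without the constraint, the greedy algorithm solves the problem. A \emph{proximity bound} says that the constrained optimum differs from a greedy solution in few elements. Such bounds drive the recent algorithms for knapsack \cite{Jin19,DJM23,CLMZ24,Mao24} and integer programming \cite{EW20}. They are harder to prove for matroids, because two exchanges that are each feasible need not be feasible together. Table~\ref{tab} lists the earlier results known to us.

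\begin{table}[ht]
\centering\small
\caption{Constrained matroid bases}
\label{tab}
\begin{tabular}{l|l|l}
\hline\hline
\multicolumn{3}{l}{\emph{Cases in which proximity $|F|$ is proved}}\\ \hline
$|\Gamma\setminus F|=1$, $\Gamma$ cyclic of order $p^a$ or $pq$ & Liu and Xu \cite{LX24} & 2024\\
$|F|\le 2$, or $M$ strongly base orderable & H\"orsch et al.\ \cite{HIMOS24} & 2024\\
$|F|\le 4$, or $M$ sparse paving & Garamv\"olgyi et al.\ \cite{GMOSY25} & 2025\\
all $M$, $\Gamma$ and $F$, with costs & \textbf{This work} & \\ \hline
\multicolumn{3}{l}{\emph{Running times for exact weight}}\\ \hline
$\poly(n)$ for $\Delta=1$, with costs & Gabow and Tarjan \cite{GT84} & 1984\\
$\poly(n,\Delta)$, linear matroids, randomized & Camerini et al.\ \cite{CGM92} & 1992\\
$\Delta^{O(\Delta)}\poly(n)$, all matroids, feasibility & Eisenbrand et al.\ \cite{ERW24} & 2024\\
$2^{O(\Delta)}\poly(n)$, all matroids, with costs & \textbf{This work} & \\
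\hline\hline
\end{tabular}
\end{table}

Liu and Xu \cite{LX24} studied bases with a prescribed label in a finite group. They obtained proximity $|\Gamma|-1$ for the groups in the table, and for the remaining groups assuming a 1990 conjecture of Schrijver and Seymour \cite{SS90}. They also raised the version with costs. H\"orsch et al.\ \cite{HIMOS24} introduced forbidden sets and posed the \emph{Proximity Conjecture}: if an $F$-avoiding basis exists, then every basis is within $|F|$ exchanges of one. Garamv\"olgyi et al.\ \cite{GMOSY25} proved further cases. They also gave a matroid that lacks the ordering property behind the standard pigeonhole argument.

For exact weight, Eisenbrand, Rohwedder and W\k{e}grzycki \cite{ERW24} proved a proximity bound polynomial in $\Delta$, and obtained the first fixed-parameter algorithm for general matroids. Their method also handles vector weights and finite groups.

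On the negative side, Doron-Arad, Kulik and Shachnai \cite{DKS24} showed that no pseudo-polynomial algorithm exists when the matroid is given by an oracle. See \cite{DSS26} for recent approximation results in that model.

\subsection{Our results}

Our first theorem settles the Proximity Conjecture, which is the case $c=0$.

\begin{theorem}\label{thm:prox}
Suppose that $M$ has an $F$-avoiding basis. Then for every cheapest basis $Y$ there is a cheapest $F$-avoiding basis $X$ with $|X\setminus Y|\le|F|$.
\end{theorem}

The bound is tight. Take the direct sum of $k$ parallel pairs, each labeled $0,1\in\Z$, and let $F=\{0,\dots,k-1\}$. The only $F$-avoiding basis is disjoint from the basis with label $0$. Choosing $F=\Gamma\setminus\{\gamma\}$ in Theorem~\ref{thm:prox} gives the bound $|\Gamma|-1$ of Liu and Xu for every finite abelian group, unconditionally and with costs.

\begin{theorem}\label{thm:fpt}
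A cheapest $F$-avoiding basis can be found deterministically in $2^{O(|F|^2\log|F|)}\poly(n)$ time. If $\Gamma$ is finite, it can also be found in $16^{|\Gamma|}\poly(n)$ time.
\end{theorem}

\begin{theorem}\label{thm:exact}
For weights in $\{0,\dots,\Delta\}$, a cheapest basis of weight exactly $W$ can be found deterministically in $2^{O(\Delta)}\poly(n)$ time. Even deciding whether a basis of weight $W$ exists requires $2^{\Omega(\Delta)}$ oracle queries, also for randomized algorithms.
\end{theorem}

The lower bound uses the construction of \cite{DKS24}; our contribution is the matching algorithm. It rests on a second proximity bound: the optimum is within $12\Delta$ exchanges of a greedy basis for $c-\lambda w$, for some multiplier $\lambda$. This is tight up to the constant. For the distance to the optimum of the linear relaxation we obtain $O(\Delta^2)$, and we do not know whether that can be made linear.

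Theorem~\ref{thm:exact} extends to budgets $w(X)\le W$ by trying every target. It extends to independent sets by adding $\operatorname{rank}(M)$ free elements of weight and cost zero and truncating to the original rank. Hence knapsack with an arbitrary matroid constraint takes $2^{O(\Delta)}\poly(n)$ time whenever either the weights or the profits lie in $\{0,\dots,\Delta\}$.

\subsection{Outline of our algorithm}

Our exchange argument loosely resembles the greedy lemma of Jin \cite{Jin19}, which shows that an optimal knapsack solution contains few items far below a threshold efficiency, since refilling their space greedily with better items would improve it. Following Chan \cite{Chan18}, that paper also groups items of equal profit into classes, solves each class greedily, and combines the classes by convolution. Our argument for matroids also works class by class. Jin's number-theoretic rounding is not needed here, as our labels are already discrete.

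\paragraph{Greedy, one class at a time.}
Let $X$ be the constrained optimum and $Y$ the greedy basis. For each label $h$ separately, we add the elements of $Y\setminus X$ with label $h$ to $X$ and run the greedy algorithm. Every element of $X$ that is pushed out receives the mark $h$. This produces $|Y\setminus X|$ marks in total, and one element may receive many.

The marks do not interfere with each other. We may choose at most one mark on each element of $X$, and replace all the chosen elements at once by elements with the chosen labels and no greater cost. This works because we fix only the label of each replacement in advance. Which element is used depends on the other choices. The idea of exchanging against a whole label class comes from the proof of Schrijver and Seymour \cite{SS90} for groups of prime order. We add the cost order and center the construction at $X$.

\paragraph{Counting sums.}
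The label changes available in this way form a sumset. Since $X$ is optimal, zero occurs in it only through the empty choice. Scherk's inequality \cite{Scherk55} then shows that the sumset has at least $|Y\setminus X|$ nonzero elements. Each of them must lead into $F$, which proves Theorem~\ref{thm:prox}.

\paragraph{Choosing the threshold.}
Over the integers a large sumset is no contradiction, because all its elements may have the same sign. We prove a signed version of Scherk's inequality, which shows that there cannot be many marks of both signs. We then run the construction for $c-\lambda w$, where $\lambda$ plays the role of the threshold efficiency. For very small $\lambda$ all marks lower the weight, and for very large $\lambda$ all marks raise it. At a suitable value in between there are only $O(\Delta)$ marks.

\section{Preliminaries}

The matroid is given by an independence oracle, and $\cl$ denotes its closure operator. Group operations and equality tests take unit time. In the algorithms, costs are integers written in binary, and $\poly(n)$ includes a polynomial in their length. We assume $\Delta\ge1$.

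For a linear order $\prec$ on $E$ and a set $S\subseteq E$, the greedy algorithm accepts $e\in S$ exactly when $e\notin\cl(\{f\in S:f\prec e\})$. It returns a maximal independent subset of $S$. For $S=E$ we call the result the \emph{greedy basis} $G_\prec$.

An order is \emph{sorted by} a function $u$ if $e\prec f$ implies $u(e)\le u(f)$. In that case $G_\prec$ minimizes $u$ among all bases.

Conversely, let $Y$ be a cheapest basis, and sort by $c$ with ties broken in favor of $Y$. Then $G_\prec=Y$. Indeed, for $e\notin Y$, all other elements of the circuit in $Y\cup\{e\}$ cost at most $c(e)$. They therefore precede $e$, and $e$ is rejected.

\begin{definition}
A family $(A_1,\dots,A_t)$ of finite subsets of an abelian group is \emph{zero-sum-free} if every $A_i$ contains $0$, and the only solution of $a_1+\dots+a_t=0$ with $a_i\in A_i$ is $a_1=\dots=a_t=0$. Its \emph{size} is $\sum_i(|A_i|-1)$, and its \emph{sumset} is $A_1+\dots+A_t$.
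\end{definition}

\section{Known techniques}

We collect two standard tools, with their short proofs.

\subsection{Searching near a basis}

The following enumeration also underlies the algorithms of \cite{LX24,ERW24}.

\begin{lemma}\label{lem:search}
Let $E$ be partitioned into $q$ classes, let $Y$ be a basis, and let $k\ge0$ be an integer. In $\binom{k+q}{q}^2\poly(n,k,q)$ time we can compute a list of bases with the following property. For every basis $X$ with $|X\setminus Y|\le k$, some basis $Z$ in the list has $c(Z)\le c(X)$ and has as many elements as $X$ in each class.
\end{lemma}
\begin{proof}
The class counts of $X$ are determined by the multisets of classes of $X\setminus Y$ and of $Y\setminus X$. Each multiset has at most $k$ members, so there are at most $\binom{k+q}{q}$ possibilities for it. For each resulting count vector, we compute a cheapest basis with those counts, if one exists. This is a weighted intersection of $M$ with a partition matroid, which takes polynomial time \cite{Frank81}.
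\end{proof}

\subsection{Scherk's inequality}

The next operation is known as the Dyson transform.

\begin{lemma}\label{lem:dyson}
Let $A$ and $B$ be two members of a zero-sum-free family, and let $e\in A$. Replace them by
\[
A'=A\cup(B+e),\qquad B'=B\cap(A-e).
\]
The new family is zero-sum-free, has the same size, and its sumset is contained in the old one. If $B+e\not\subseteq A$, then $|A'|>|A|$.
\end{lemma}
\begin{proof}
Both new sets contain $0$. Since $B'+e=A\cap(B+e)$, we have $|A'|+|B'|=|A|+|B|$. The last claim is immediate.

Let $a'\in A'$ and $b'\in B'$. If $a'\in A$, then $a'+b'$ is already a sum of elements of $A$ and $B$. Otherwise $a'=b+e$ for some $b\in B$, and $b\ne0$ because $e\in A$. Then $a'+b'=(b'+e)+b$, where $b'+e\in A$. So in both cases $a'+b'\in A+B$.

Now take a zero sum in the new family. In the second case it becomes a zero sum in the old family with the nonzero term $b$, which is impossible. In the first case it is itself a zero sum in the old family, so all its terms vanish.
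\end{proof}

\begin{lemma}[Scherk \cite{Scherk55}, Kemperman \cite{Kemp56}]\label{lem:scherk}
The sumset of a zero-sum-free family of size $N$ has at least $N+1$ elements.
\end{lemma}
\begin{proof}
Add the set $A=\{0\}$ to the family. Apply Lemma~\ref{lem:dyson} as long as there are another member $B$ and an element $e\in A$ with $B+e\not\subseteq A$. Each step enlarges $A$ and preserves the size of the family, so the process stops.

Suppose that at the end some other member contains an element $b\ne0$. Then $A+b\subseteq A$, and so $A+b=A$ because $A$ is finite. Thus $-b\in A$, and $-b+b=0$ is a nontrivial zero sum, a contradiction. Hence all other members equal $\{0\}$. It follows that $|A|=N+1$ and that $A$ lies in the original sumset.
\end{proof}

\section{Extending Scherk's inequality to signed integers}

Lambert \cite{Lambert87} bounded the length of minimal zero-sum sequences of integers. The usual argument keeps the partial sums in a short interval by always adding a term of the opposite sign. We impose the same rule on the Dyson transform.

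\begin{lemma}\label{lem:signed}
Let $(P_1,\dots,P_s,Q_1,\dots,Q_t)$ be zero-sum-free, with $P_i\subseteq\{0,\dots,\Delta\}$ and $Q_j\subseteq\{-\Delta,\dots,0\}$. Then
\[
\min\Big\{\sum_{i}(|P_i|-1),\ \sum_{j}(|Q_j|-1)\Big\}\le2\Delta .
\]
\end{lemma}
\begin{proof}
Add the set $A=\{0\}$ to the family. As long as possible, apply Lemma~\ref{lem:dyson} in one of two ways:
\begin{itemize}
\item to $A$ and some $P_i$, with $e\in A$, $e\le0$ and $P_i+e\not\subseteq A$;
\item to $A$ and some $Q_j$, with $e\in A$, $e\ge0$ and $Q_j+e\not\subseteq A$.
\end{itemize}
The sets $P_i$ and $Q_j$ only shrink. By the sign conditions, $A$ stays inside $\{-\Delta,\dots,\Delta\}$. Each step enlarges $A$, so the process stops.

Suppose that at the end some $P_i$ contains an integer $p>0$ and some $Q_j$ contains an integer $-q<0$. On $J=\{1-q,\dots,p\}$ define
\[
\tau(e)=\begin{cases}e+p&\text{if }e\le0,\\ e-q&\text{if }e>0.\end{cases}
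\]
This map sends $\{1-q,\dots,0\}$ onto $\{p-q+1,\dots,p\}$, and $\{1,\dots,p\}$ onto $\{1-q,\dots,p-q\}$. So it is a permutation of $J$.

Since no further step is possible, $\tau$ maps $A\cap J$ into itself, and hence onto itself. As $0\in A\cap J$, some $e\in A$ has $\tau(e)=0$. Then $e+p=0$ or $e-q=0$ is a nontrivial zero sum, a contradiction.

Therefore either all $P_i$ or all $Q_j$ end up equal to $\{0\}$. The transform preserves the size of the family, so the original size of that side is at most $|A|-1\le2\Delta$.
\end{proof}

\section{Main algorithm}

\subsection{A greedy lemma}

The marks of the outline are recorded as changes of label.

\begin{definition}\label{def:shift}
Fix an order $\prec$ and a basis $X$. An element $\delta\in\Gamma$ is a \emph{shift} of $x\in X$ if
\begin{equation}\label{eq:shift}
x\in\cl\big(\{e\prec x:\ e\in X\ \text{ or }\ g(e)=g(x)+\delta\}\big).
\end{equation}
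We write $D(x)$ for the set of shifts of $x$.
\end{definition}

Because $X$ is independent, every shift of $x$ equals $g(e)-g(x)$ for some $e\prec x$. In particular $D(x)$ is finite. Note also that, for fixed $X$, the set $D(x)$ depends on the order only through the set of predecessors of $x$.

\begin{lemma}\label{lem:greedy}
For every order $\prec$ and every basis $X$, the following hold.
\begin{enumerate}
\item[(i)] $\sum_{x\in X}|D(x)|\ge|G_\prec\setminus X|$.
\item[(ii)] Let $S\subseteq X$, and choose $\delta_x\in D(x)$ for each $x\in S$. Then there are distinct elements $y_x\in E\setminus X$, for $x\in S$, with $y_x\prec x$ and $g(y_x)=g(x)+\delta_x$, such that $(X\setminus S)\cup\{y_x:x\in S\}$ is a basis.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $h\in\Gamma$, let $Y_h$ consist of the elements of $G_\prec\setminus X$ with label $h$. Run the greedy algorithm on $X\cup Y_h$. An element of $Y_h$ is not spanned by its predecessors in $E$, so it is accepted. The output is a basis of $M$, because $X$ spans $M$. Hence exactly $|Y_h|$ elements of $X$ are rejected.

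A rejected element $x$ is spanned by its predecessors in $X\cup Y_h$, so $h-g(x)\in D(x)$. Different values of $h$ give different shifts of $x$. Summing over $h$ proves (i).

(ii) Start with $Z=X$, and treat the elements of $S$ from last to first in the order $\prec$. When $x$ is treated, $Z$ is a basis that contains $x$ and all elements of $X$ preceding $x$.

Let $H=\cl(Z\setminus\{x\})$. Then $x\notin H$, so the set in \eqref{eq:shift} for $\delta=\delta_x$ is not contained in $H$. Pick an element $y_x$ of that set outside $H$. The elements of $X$ preceding $x$ all lie in $H$. Therefore $y_x\notin X$, $y_x\prec x$ and $g(y_x)=g(x)+\delta_x$.

Since $y_x\notin H$, it differs from the replacements chosen earlier, and $(Z\setminus\{x\})\cup\{y_x\}$ is a basis. This basis still contains all elements of $X$ preceding $x$, so we can continue with it.
\end{proof}

\subsection{Forbidden labels}

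\begin{corollary}[restated Theorem~\ref{thm:prox}]
Suppose that $M$ has an $F$-avoiding basis. Then for every cheapest basis $Y$ there is a cheapest $F$-avoiding basis $X$ with $|X\setminus Y|\le|F|$.
\end{corollary}
\begin{proof}
Take an order sorted by $c$ with $G_\prec=Y$. Among the cheapest $F$-avoiding bases, let $X$ minimize the sum of the positions of its elements in this order.

Choose a nonempty set $S\subseteq X$ and shifts $\delta_x\in D(x)$ for $x\in S$. Lemma~\ref{lem:greedy}(ii) gives a basis that costs at most $c(X)$ and has a smaller sum of positions. By the choice of $X$, this basis is not $F$-avoiding. That is,
\begin{equation}\label{eq:inF}
g(X)+\sum_{x\in S}\delta_x\in F.
\end{equation}
Since $g(X)\notin F$, the sum of the chosen shifts is never zero. So $0\notin D(x)$ for all $x$, and the sets $\{0\}\cup D(x)$ form a zero-sum-free family of size $N=\sum_x|D(x)|$.

By Lemma~\ref{lem:scherk}, its sumset has at least $N$ nonzero elements. By \eqref{eq:inF}, all of them lie in $F-g(X)$. Together with Lemma~\ref{lem:greedy}(i), this gives
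\[
|X\setminus Y|=|Y\setminus X|\le N\le|F|.\qedhere
\]
\end{proof}

When $\Gamma$ is large, there are too many label classes to apply Lemma~\ref{lem:search} directly. We reduce their number by random separation \cite{CCC06}, derandomized with universal sets.

\begin{corollary}[restated Theorem~\ref{thm:fpt}]
A cheapest $F$-avoiding basis can be found deterministically in $2^{O(|F|^2\log|F|)}\poly(n)$ time. If $\Gamma$ is finite, it can also be found in $16^{|\Gamma|}\poly(n)$ time.
\end{corollary}
\begin{proof}
Compute a cheapest basis $Y$. We may assume $g(Y)\in F$. Both algorithms return the cheapest $F$-avoiding basis that they encounter, and report failure if they encounter none. Let $f=|F|$, and suppose that a solution exists. Let $X$ be the basis given by Theorem~\ref{thm:prox}.

If $\Gamma$ is finite, apply Lemma~\ref{lem:search} with $k=f$ and one class for each label. Bases with equal class counts have equal labels, so the list contains an optimal solution. We have $q\le|\Gamma|$ and $f<|\Gamma|$, which gives the time bound.

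For general $\Gamma$, first try every basis obtained from $Y$ by a single exchange. Let $\alpha$ be the least cost of an $F$-avoiding one, with $\alpha=\infty$ if there is none. We are done unless $c(X)<\alpha$, so assume this. Form a graph on the labels that occur in $E$, in which two distinct labels are adjacent if their difference, in one of the two orders, lies in $F-g(Y)$. Its degrees are at most $2f$.

Let $Z$ be any basis with $c(Z)<\alpha$. By Brualdi's exchange theorem \cite{Brualdi69}, there is a bijection $\pi\colon Y\setminus Z\to Z\setminus Y$ such that $(Y\setminus\{y\})\cup\{\pi(y)\}$ is a basis for every $y\in Y\setminus Z$. These exchanges have nonnegative cost increments that add up to $c(Z)-c(Y)$. So each of these bases costs less than $\alpha$, and its label lies in $F$. Consequently,
\begin{equation}\label{eq:adj}
g(y)\text{ and }g(\pi(y))\text{ are equal or adjacent, for all }y\in Y\setminus Z.
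\end{equation}

Let $U$ be the set of labels occurring in the symmetric difference $X\triangle Y$. It has at most $2f$ members and at most $4f^2$ neighbors outside itself. Naor, Schulman and Srinivasan \cite{NSS95} construct, in $2^{O(k)}\poly(n)$ time, a family of subsets of an $n$-element set that induces every subset on every set of at most $k$ elements. Using $k=2f+4f^2$, we can enumerate $2^{O(f^2)}\poly(n)$ sets $R$ of labels, one of which contains $U$ and none of its outside neighbors.

For each $R$, remove from $R$ the components of the induced subgraph that have more than $2f$ vertices. For the correct $R$ this removes no member of $U$. Choose a root in each remaining component. For an element $e$ with $g(e)\in R$, let $\bar g(e)$ be $g(e)$ minus the root of its component. This is a sum of fewer than $2f$ terms from $\pm(F-g(Y))$, so $\bar g$ takes at most $(2f+1)^{2f}$ values. For all other elements put $\bar g(e)=\bot$.

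Apply Lemma~\ref{lem:search} with $k=f$, where the class of $e$ records $\bar g(e)$ and whether $e\in Y$. There are $q=2^{O(f\log f)}$ classes and $\binom{f+q}{q}\le(q+1)^f$. This gives the stated running time.

For the correct $R$, the list contains a basis $Z$ with the class counts of $X$ and with $c(Z)\le c(X)<\alpha$. Like $X$, it agrees with $Y$ on the elements with $\bar g(e)=\bot$. By \eqref{eq:adj}, each pair $y,\pi(y)$ has its labels in a single component, so the roots cancel and
\[
g(Z)-g(Y)=\bar g(Z\setminus Y)-\bar g(Y\setminus Z).
\]
The same identity holds for $X$, and the right-hand side depends only on the class counts. Hence $g(Z)=g(X)$, and $Z$ is optimal.
\end{proof}

\subsection{Improved algorithm for exact weight}

From now on the labels are weights $w(e)\in\{0,\dots,\Delta\}$. We assume that distinct bases have distinct costs. For integer costs, this is arranged by replacing the cost of the $i$-th element $e_i$ by $2^nc(e_i)+2^{i-1}$. A basis that is optimal for the new costs is optimal for the old ones.

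We first list the orders that arise as the multiplier $\lambda$ increases.

\begin{proposition}\label{prop:sweep}
In polynomial time we can compute orders $\prec_0,\dots,\prec_T$ and numbers $\lambda_0\le\dots\le\lambda_T$, with $T\le\binom n2$, such that:
\begin{enumerate}
\item[(i)] $\prec_0$ is sorted by $w$, and $\prec_T$ is sorted by $-w$;
\item[(ii)] $\prec_t$ is sorted by $c-\lambda_tw$, and so is $\prec_{t-1}$ if $t\ge1$;
\item[(iii)] $\prec_t$ arises from $\prec_{t-1}$ by transposing two adjacent elements $e\prec_{t-1}f$ with $w(e)<w(f)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\prec_0$ sort by weight and then by cost. It is sorted by $c-\lambda_0w$ when $\lambda_0$ is sufficiently negative.

Given $\prec_{t-1}$, consider the adjacent pairs $e\prec_{t-1}f$ with $w(e)<w(f)$. If there is none, stop. Otherwise let $\lambda_t$ be the least value of $(c(f)-c(e))/(w(f)-w(e))$ over these pairs. The order remains sorted as $\lambda$ increases from $\lambda_{t-1}$ to $\lambda_t$. At $\lambda_t$ a minimizing pair is tied, and we transpose it. No pair is transposed twice.
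\end{proof}

Write $G_t$ for the greedy basis of $\prec_t$.

\begin{lemma}\label{lem:linear}
Let $X$ be the cheapest basis of weight $W$. Then $|X\setminus G_t|\le12\Delta$ for some $t$.
\end{lemma}
\begin{proof}
Let $D_t(x)$ be the set of shifts of $x\in X$ for the order $\prec_t$. Suppose that a nonempty choice of shifts, at most one for each $x$, sums to zero. Lemma~\ref{lem:greedy}(ii) then gives a basis $Z\ne X$ of weight $W$ with
\[
c(Z)-\lambda_tW\le c(X)-\lambda_tW.
\]
This contradicts the choice of $X$, since costs are distinct. So $0\notin D_t(x)$, and the sets $\{0\}\cup D_t(x)$ form a zero-sum-free family. Every shift of $x$ lies in $\{0,\dots,\Delta\}-w(x)$, so $|D_t(x)|\le\Delta$.

Call $x$ \emph{rising} at time $t$ if at least half of the elements of $D_t(x)$ are positive, and \emph{falling} otherwise. Let $N_t^+$ be the total number of positive shifts of rising elements. Let $N_t^-$ be the total number of negative shifts of falling elements. Lemma~\ref{lem:greedy}(i) gives
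\begin{equation}\label{eq:half}
|X\setminus G_t|\le\sum_{x\in X}|D_t(x)|\le2\,(N_t^++N_t^-).
\end{equation}
Keep only the positive shifts of rising elements and the negative shifts of falling elements. The family remains zero-sum-free, so Lemma~\ref{lem:signed} gives
\begin{equation}\label{eq:min}
\min\{N_t^+,N_t^-\}\le2\Delta\qquad\text{for every }t.
\end{equation}

In $\prec_0$ no element is preceded by a heavier one, so $N_0^+=0$. Likewise $N_T^-=0$. A transposition changes the set of predecessors of only two elements, and each element contributes between $0$ and $\Delta$ to $N_t^+$. Hence
\begin{equation}\label{eq:step}
N_t^+\le N_{t-1}^++2\Delta\qquad\text{for }t\ge1.
\end{equation}

Let $t$ be the first index with $N_t^-\le2\Delta$. If $t=0$, then $N_t^+=0$. Otherwise $N_{t-1}^->2\Delta$, so \eqref{eq:min} gives $N_{t-1}^+\le2\Delta$, and \eqref{eq:step} gives $N_t^+\le4\Delta$. In both cases \eqref{eq:half} yields $|X\setminus G_t|\le12\Delta$.
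\end{proof}

\begin{remark}
A linear bound is necessary. Take the direct sum of two groups of $\Delta-2$ parallel pairs. In every pair, one element has weight and cost $0$. The other, heavy, element has weight $\Delta$ and cost $0$ in the first group, and weight $\Delta-1$ and cost $1$ in the second. Let $a=\lfloor(\Delta-2)/2\rfloor$ and $W=a(2\Delta-1)$.

Reducing modulo $\Delta-1$ shows that a basis of weight $W$ has exactly $a$ heavy elements in each group. A minimizer of $c-\lambda w$ has either all heavy elements of the first group or none of the second, also after a small perturbation of the costs. So the two differ by at least $a$ exchanges.
\end{remark}

\begin{corollary}\label{cor:lp}
Let $X$ be the cheapest basis of weight $W$, with incidence vector $\mathbf 1_X$. The problem of minimizing $c\cdot z$ over the base polytope, subject to $w\cdot z=W$, has an optimal solution $z$ with $\|z-\mathbf 1_X\|_1\le24\Delta(\Delta+1)+2$.
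\end{corollary}
\begin{proof}
A transposition can change the greedy decision only for the two elements $e,f$ involved, and $e$ gains a predecessor. So either $G_t=G_{t-1}$, or $G_t$ arises from $G_{t-1}$ by exchanging $e$ for the strictly heavier $f$. The bases $G_0$ and $G_T$ have minimum and maximum weight.

Let $u$ be the first index with $w(G_u)\ge W$. If $u=0$, then $w(G_0)=W$, and we put $z=\mathbf 1_{G_0}$. Otherwise let $z$ be the point of weight $W$ between $\mathbf 1_{G_{u-1}}$ and $\mathbf 1_{G_u}$. In both cases $z$ minimizes $c-\lambda_uw$ over the polytope and has weight $W$, so it is optimal. Moreover $\|z-\mathbf 1_{G_u}\|_1\le2$.

For the index $t$ of Lemma~\ref{lem:linear} we have $|w(G_t)-W|\le12\Delta^2$. Every exchange in the sequence raises the weight by at least $1$, so at most $12\Delta^2$ exchanges separate $G_t$ from $G_u$. Thus $|X\setminus G_u|\le12\Delta(\Delta+1)$, and the bound follows.
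\end{proof}

The last ingredient is the lower bound, proved in Appendix~\ref{app}.

\begin{lemma}[after \cite{DKS24}]\label{lem:lower}
An algorithm that decides, with error probability at most $1/3$, whether a basis of weight $W$ exists must make $\Omega(2^\Delta/\Delta^3)$ expected queries on some matroid with $\Delta+1$ elements.
\end{lemma}

\begin{corollary}[restated Theorem~\ref{thm:exact}]
For weights in $\{0,\dots,\Delta\}$, a cheapest basis of weight exactly $W$ can be found deterministically in $2^{O(\Delta)}\poly(n)$ time, and $2^{\Omega(\Delta)}$ oracle queries are necessary.
\end{corollary}
\begin{proof}
Compute $G_0,\dots,G_T$. Apply Lemma~\ref{lem:search} to each of them, with $k=12\Delta$ and one class for each of the $\Delta+1$ weights. Return the cheapest listed basis of weight $W$, or report that there is none.

Bases with equal class counts have equal weights, so Lemma~\ref{lem:linear} shows that the answer is correct. The running time is $\binom{13\Delta+1}{\Delta+1}^2\poly(n,\Delta)=2^{O(\Delta)}\poly(n)$. The lower bound is Lemma~\ref{lem:lower}.
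\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Brualdi69} R.~A. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.} 1, 1969.
\bibitem{CCC06} L.~Cai, S.~M. Chan and S.~O. Chan. Random separation: a new method for solving fixed-cardinality optimization problems. \emph{IWPEC}, 2006.
\bibitem{CGM92} P.~M. Camerini, G.~Galbiati and F.~Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. \emph{J. Algorithms} 13, 1992.
\bibitem{Chan18} T.~M. Chan. Approximation schemes for 0-1 knapsack. \emph{SOSA}, 2018.
\bibitem{CLMZ24} L.~Chen, J.~Lian, Y.~Mao and G.~Zhang. A nearly quadratic-time FPTAS for knapsack. \emph{STOC}, 2024.
\bibitem{DJM23} M.~Deng, C.~Jin and X.~Mao. Approximating knapsack and partition via dense subset sums. \emph{SODA}, 2023.
\bibitem{DKS24} I.~Doron-Arad, A.~Kulik and H.~Shachnai. Lower bounds for matroid optimization problems with a linear constraint. \emph{ICALP}, 2024.
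\bibitem{DSS26} I.~Doron-Arad, H.~Shachnai and G.~Shmerler. Tight approximation results for matroid optimization with a linear constraint. arXiv:2609.28708, 2026.
\bibitem{ERW24} F.~Eisenbrand, L.~Rohwedder and K.~W\k{e}grzycki. Sensitivity, proximity and FPT algorithms for exact matroid problems. \emph{FOCS}, 2024.
\bibitem{EW20} F.~Eisenbrand and R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms} 16, 2020.
\bibitem{Frank81} A.~Frank. A weighted matroid intersection algorithm. \emph{J. Algorithms} 2, 1981.
\bibitem{GT84} H.~N. Gabow and R.~E. Tarjan. Efficient algorithms for a family of matroid intersection problems. \emph{J. Algorithms} 5, 1984.
\bibitem{GMOSY25} D.~Garamv\"olgyi, R.~Mizutani, T.~Oki, T.~Schwarcz and Y.~Yamaguchi. Towards the proximity conjecture on group-labeled matroids. \emph{ICALP}, 2025.
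\bibitem{HIMOS24} F.~H\"orsch, A.~Imolay, R.~Mizutani, T.~Oki and T.~Schwarcz. Problems on group-labeled matroid bases. \emph{ICALP}, 2024.
\bibitem{Jin19} C.~Jin. An improved FPTAS for 0-1 knapsack. \emph{ICALP}, 2019.
\bibitem{Kemp56} J.~H.~B. Kemperman. On complexes in a semigroup. \emph{Indag. Math.} 18, 1956.
\bibitem{Lambert87} J.-L. Lambert. Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire. \emph{C. R. Acad. Sci. Paris S\'er. I} 305, 1987.
\bibitem{LX24} S.~Liu and C.~Xu. On the congruency-constrained matroid base. \emph{IPCO}, 2024.
\bibitem{Mao24} X.~Mao. $(1-\varepsilon)$-approximation of knapsack in nearly quadratic time. \emph{STOC}, 2024.
\bibitem{NSS95} M.~Naor, L.~J. Schulman and A.~Srinivasan. Splitters and near-optimal derandomization. \emph{FOCS}, 1995.
\bibitem{Scherk55} P.~Scherk. Distinct elements in a set of sums. \emph{Amer. Math. Monthly} 62, 1955.
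\bibitem{SS90} A.~Schrijver and P.~D. Seymour. Spanning trees of different weights. In \emph{Polyhedral Combinatorics}, DIMACS Series 1, 1990.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:lower}}\label{app}

\begin{proof}
Let $E=\{0,\dots,\Delta\}$, $w(e)=e$ and $r=\lceil|E|/2\rceil$. There are $\Omega(2^\Delta/\Delta)$ subsets of size $r$, and they have $O(\Delta^2)$ different weights. So for some $W$, the family $\mathcal H$ of $r$-element sets of weight $W$ has $\Omega(2^\Delta/\Delta^3)$ members. All elements have different weights, so no two members of $\mathcal H$ differ by a single exchange.

For $\mathcal H'\subseteq\mathcal H$, declare a set independent if it has fewer than $r$ elements, or has exactly $r$ elements and is not in $\mathcal H'$. The augmentation axiom needs checking only for independent sets $I$ and $J$ with $|I|=r-1$, $|J|=r$ and $I\not\subseteq J$. In that case $J\setminus I$ has at least two elements, and at most one of them extends $I$ to a member of $\mathcal H$. So this defines a matroid $M(\mathcal H')$. It has rank $r$, since a single exchange takes any member of $\mathcal H$ out of $\mathcal H$.

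The matroid $M(\mathcal H)$ has no basis of weight $W$. For each $S\in\mathcal H$, the matroid $M(\mathcal H\setminus\{S\})$ has one, and the two oracles differ only on the query $S$. An algorithm with error probability at most $1/3$ must therefore query $S$ with probability at least $1/3$ when run on $M(\mathcal H)$. Summing over $S$ gives at least $|\mathcal H|/3$ expected queries.
\end{proof}

\end{document}
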